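\documentclass[aps,prl]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Virtual Cooper Pairs and the Marginal Composite Fermion Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the low-energy gauge and fermion propagators of the Halperin-Lee-Read theory with Coulomb interactions, including virtual Cooper pairs that range over the whole Fermi surface. At four loops these pairs produce a double logarithm that has been argued to destabilize the marginal Fermi liquid. We trace it to the flux through thin triangular pair orbits and sum the leading logarithms of all loop orders in closed form. The sum is small uniformly in the size of the Fermi surface, so the marginal fixed point is stable. The pairs leave only a finite shift in the fermion propagator, but they make the static inverse dielectric function vanish as $-(\ln 1/q)^{-5/2}$ instead of linearly in $q$.
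\end{abstract}

\maketitle

A Fermi surface coupled to a transverse gauge field underlies the theory of the half-filled Landau level\cite{HLR} and of continuous Mott transitions\cite{Senthil}. Kwon, Houghton, and Marston\cite{KHM} (KHM) bosonized this problem. For the Coulomb interaction they found an anomalous power law in the equal time fermion propagator, and argued that the fixed point resembles a marginal Fermi liquid. Treatments that keep the curvature of the Fermi surface replace the power by a logarithm and find a coupling that flows to zero\cite{NW,AIM,SH,Mross}. These results all rest on the one-loop form of the static gauge propagator, which has since been called into question. Holder and Metzner\cite{HM} found a singular four-loop correction for short-range interactions. For the Coulomb case Ye, Lee, and Zou\cite{YLZ} (YLZ) found a four-loop term that grows as the squared logarithm of the size of the Fermi surface. They attributed this ultraviolet-infrared mixing to virtual Cooper pairs, and concluded that the basin of attraction of the marginal fixed point shrinks to nothing at low energy.

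In this paper we show that the YLZ term is the first of a series of double logarithms, and we sum the series. The result restores the fixed point and determines the effect of the pairs on the fermion propagator. We use two known ideas. The Cooper channel dominates the orbital response of a clean metal\cite{AL}, starting at third order because a closed path needs three sides to enclose flux\cite{OUB}. Also, singular forward scattering makes the Cooper amplitude flow to a value of order the square root of the coupling\cite{Son,MMSS}. Our calculation is a leading-logarithm summation of Feynman graphs, controlled by the small running coupling. It is not a mathematical construction of the ground state.

We take spinless fermions at zero temperature with a circular Fermi surface, and set $\hbar=1$ and $E=vk_F$. Attaching $\tilde\phi$ flux quanta ties the gauge field to the density, $B=\nabla\times{\bf a}=2\pi\tilde\phi\,\delta\rho$. The Coulomb energy then becomes a stiffness for the transverse field:
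\begin{equation}
S=\int d^2x\,d\tau\;\psi^*\Big[\partial_\tau+\frac{(-i\nabla-{\bf a})^2}{2m}-\mu\Big]\psi
+\frac12\int\frac{d^2q\,d\Omega}{(2\pi)^3}\,\kappa q\,|{\bf a}|^2 ,\qquad
\kappa=\frac{e^2}{2\pi\tilde\phi^2}.
\end{equation}
The screened scalar potential, its Chern-Simons mixing with ${\bf a}$, and the short-range forces are not singular at small momentum transfer. We assume that they are not attractive enough to pair the fermions\cite{MMSS}. The cyclotron mode multiplies the Coulomb gauge fermion propagator by a separate factor, which we divide out as in Ref.~\cite{SH}.

At low frequency the gauge propagator is
\begin{equation}
D^{-1}(q,\Omega)=K(q)+\frac{k_F|\Omega|}{2\pi q},\qquad K(q)=\kappa q\,[1+\delta(q)] .
\label{D}
\end{equation}
Gaussian bosonization and the random phase approximation (RPA) both give $\delta=O(q)$. Landau damping cuts off scattering at frequency $\omega$ below the angle $\theta_\omega\sim(\omega/E)^{1/2}$. Integrating the exchange self-energy first over the momentum normal to the Fermi surface gives\cite{HLR,SH}
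\begin{equation}
G^{-1}({\bf k},i\omega)=\frac{i\omega}{Z}-v(k-k_F),\qquad
\frac1Z=1+\frac{v}{2\pi^2}\int_{k_F\theta_\omega}^{k_F}\frac{dq}{K(q)} .
\label{Z}
\end{equation}
We define $l=\ln(E/|\omega|)$, the velocity $v^*=Zv$, and the running coupling
\begin{equation}
g(l)=\frac{v^*}{4\pi^2\kappa}=Zg_0,\qquad g_0=\frac{\tilde\phi^2v}{2\pi e^2}.
\label{g}
\end{equation}
If $\delta=0$, then $1/g=1/g_0+l$, which is the marginal Fermi liquid. Our task is to find $\delta$.

We first select the graphs. A gauge line costs a factor $g$, and its integral over the scattering angle $\theta$ can supply one logarithm. Self-energy and vertex insertions supply no more than this, and are summed by using the running $g$ and $v^*$. A second logarithm per line requires an intermediate state that stays on shell for $\theta\gg\theta_\omega$. On a curved Fermi surface there are only two such states: two particles with opposite momenta, and a particle and a hole with equal momenta. Crossed graphs are pushed off shell and are suppressed by powers of $\theta_\omega/\theta$. The particle-hole bubble contains no logarithm, and that pair, being neutral, acquires no phase in a static field. This leaves the Cooper ladder\cite{Son,MMSS}. Closed into a ring in a static background ${\bf a}$, it contributes the energy
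\begin{equation}
F[{\bf a}]=\frac12\int\frac{d\Omega}{2\pi}\,{\rm Tr}\ln(1+\lambda\Pi).
\label{ring}
\end{equation}
The trace runs over the position of the pair, its relative frequency $\epsilon$, and its direction ${\bf n}$ on the Fermi circle, with angular measure $d\theta/2\pi$. The factor $1/2$ appears because ${\bf n}$ and $-{\bf n}$ label the same pair. We have dropped the exchange term, which needs a nonsingular backscattering. The part of $F$ quadratic in ${\bf a}$ is the correction to $K$.

The currents in a pair are antiparallel, so the rung is repulsive. Multiplied by the density of states $k_F/2\pi v$, it is
\begin{equation}
\lambda(\theta,\epsilon-\epsilon')=\frac{k_Fv}{2\pi}D(k_F\theta,\epsilon-\epsilon')
=\frac{2\pi g\,|\theta|}{\theta^2+\theta_{\epsilon-\epsilon'}^2}.
\label{rung}
\end{equation}
For now we treat $g$ and $v$ as constants. The bubble for total momentum ${\bf Q}$, in units of the density of states, is
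\begin{equation}
\Pi=\int_{|\epsilon|>|\Omega|/2}\frac{d\epsilon}{2|\epsilon|+i\,{\rm sgn}(\epsilon)\,v\,{\bf n\cdot Q}}
=\frac12\sum_{s=\pm}\int\frac{dt}{t}\,e^{-|\Omega|t-isvt\,{\bf n\cdot Q}} .
\label{bubble}
\end{equation}
In the background field ${\bf Q}\to-i\nabla-2{\bf a}$. The exponential then moves the pair along the segment ${\bf r}=svt\,{\bf n}$ and attaches the phase $2\int{\bf a}\cdot d{\bf r}$. Thus Eq.~(\ref{ring}) is a sum over closed polygons, each weighted by $e^{2i\Phi}$, where $\Phi$ is the enclosed flux.

Consider a polygon of length $R$ and opening angle $\theta$. The two fermions are a distance $1/k_F\theta$ apart, and diffraction blurs their paths by $(R/k_F)^{1/2}$. Both lengths are small compared with the width $R\theta$ when
\begin{equation}
\theta\gg\theta_R=(k_FR)^{-1/2}.
\label{thetaR}
\end{equation}
This is also the condition for Landau damping to be negligible in Eq.~(\ref{rung}) at the pair frequency $v/R$. The angle $\theta_R$ is therefore the lower limit of the logarithms below.

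Next we remove the short sides. Write $\Pi=\Pi_>+\Pi_<$, where $\Pi_>$ contains the frequencies above a cutoff $\omega_0$, chosen to be a fixed large multiple of $v/R$. Then
\begin{equation}
{\rm Tr}\ln(1+\lambda\Pi)={\rm Tr}\ln(1+\lambda\Pi_>)+{\rm Tr}\ln(1+T\Pi_<),\qquad
T=(1+\lambda\Pi_>)^{-1}\lambda .
\end{equation}
The first term does not respond to the field on the scale $R$, and $T$ can be evaluated at ${\bf Q}=\Omega=0$.

For the angular harmonic $j$, put $u=\ln(E/j^2|\epsilon|)$ and $U=\ln(E/j^2\omega_0)$. To logarithmic accuracy the harmonic of Eq.~(\ref{rung}) is $g\min(u,u')$ for $u,u'>0$ and vanishes otherwise, while $\Pi_>$ supplies the measure $du$. With one leg at low frequency the ladder equation is
\begin{equation}
T_j(u)=gu-g\int_0^Udu'\,\min(u,u')\,T_j(u').
\end{equation}
Differentiation gives $T_j''=gT_j$, with $T_j(0)=0$ and $T_j'(U)=g$. Hence the low-frequency amplitude is
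\begin{equation}
T_j=T_j(U)=\sqrt g\,\tanh(\sqrt g\,U),
\label{Tj}
\end{equation}
which solves the known flow $dT_j/dU=g-T_j^2$\cite{Son,MMSS}.

We need this amplitude at fixed angle. Since $T_j$ varies slowly with $\ln j$, an integration by parts turns its Fourier series into $-(\pi/|\theta|)\,dT_j/d\ln j$, evaluated at $j=1/|\theta|$. Therefore
\begin{equation}
T(\theta)=\frac{2\pi\,t_\theta}{|\theta|},\qquad
t_\theta=g\,{\rm sech}^2(\sqrt g\,U),\qquad U=2\ln\frac{|\theta|}{\theta_R}.
\label{T}
\end{equation}
The harmonics themselves grow to $\sqrt g$. But they all approach the \emph{same} value, so scattering through a definite angle is switched off once $U\gg g^{-1/2}$. The nonsingular interactions only change the initial values of the low harmonics. These changes add no logarithm, and the flow erases them exponentially.

We can now evaluate the polygons. Those with one or two sides enclose no flux. Each side beyond the third brings a length integral with no logarithm, because the short sides are already in $T$. It also brings an angular integral of $T(\theta)$, which is at most of order $\sqrt g$ by Eq.~(\ref{Tj}). The triangle therefore dominates.

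By Eq.~(\ref{bubble}) each side has the measure $\frac12\,d^2r/2\pi r^2$. Of the eight choices of the signs $s$, two make all three scatterings forward. The integral over $\Omega$ gives $v/\pi P$, where $P$ is the perimeter. Including the $1/3$ from the logarithm and the $1/2$ in Eq.~(\ref{ring}), the energy per unit area is
\begin{equation}
f=\frac{v}{24\pi}\int\frac{d^2r_1\,d^2r_2}{P\,r_1^2r_2^2r_3^2}\;
\frac{t_{\theta_1}t_{\theta_2}t_{\theta_3}}{|\theta_1\theta_2\theta_3|}\;\langle e^{2i\Phi}\rangle .
\label{tri}
\end{equation}
Here ${\bf r}_3=-{\bf r}_1-{\bf r}_2$, the $\theta_i$ are the angles between the lines that carry the sides, and the brackets average over the position of the triangle.

The singular contribution comes from thin triangles. Let the long side have length $R$ and direction $\varphi$. Let the opposite vertex lie a fraction $x$ of the way along it, at height $h$. The three angles are $h/xR$, $h/(1-x)R$, and their sum, so
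\begin{equation}
P\,r_1^2r_2^2r_3^2\,|\theta_1\theta_2\theta_3|=2R^4|h|^3,\qquad
d^2r_1\,d^2r_2=3R^2\,dR\,d\varphi\,dx\,dh .
\label{geom}
\end{equation}
The factor $3$ counts the choice of the long side. No logarithm arises from the integral over $x$, so all three $t_{\theta_i}$ may be evaluated at $\theta=|h|/R$. To second order in the field $\langle e^{2i\Phi}\rangle\to-2\langle\Phi^2\rangle$, and
\begin{equation}
f=-\frac{v}{8\pi}\int d\varphi\,dR\,dx\,dh\;\frac{t_\theta^3\,\langle\Phi^2\rangle}{R^2|h|^3}.
\label{thin}
\end{equation}

Let the field have wavevector ${\bf k}$, and measure $\varphi$ from the perpendicular to ${\bf k}$. The component of ${\bf k}$ along the triangle is $p=k\sin\varphi$. For $k|h|\ll1$,
\begin{equation}
\langle\Phi^2\rangle=\langle B^2\rangle\,h^2R^2\,|w(pR)|^2 ,
\end{equation}
where $w$ is the Fourier transform of the tent function of unit base and unit height with apex at $x$. The square of that function has integral $1/3$ for every $x$, so Parseval's theorem gives
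\begin{equation}
\int_0^\infty dR\,|w(pR)|^2=\frac{\pi}{3|p|}.
\end{equation}
This integral converges at both ends and selects $R\sim1/|p|$. What remains is $2\int dh/h=2\int d\theta/\theta$. It runs from $\theta_R=(k\varphi/k_F)^{1/2}$ up to $\theta\sim\varphi$, where $kh\sim1$. For wider triangles the flux stops growing with $h$ and Eq.~(\ref{thin}) converges.

The four quadrants in $\varphi$ contribute equally. Setting $f=\frac12\,\delta K\langle{\bf a}^2\rangle$ and $\langle B^2\rangle=k^2\langle{\bf a}^2\rangle$, we obtain
\begin{equation}
\delta K(k)=-\frac23\,k\int_{k/k_F}^1\frac{d\varphi}{\varphi}\;v
\int_{(k\varphi/k_F)^{1/2}}^{\varphi}\frac{d\theta}{\theta}\;t_\theta^3 .
\label{master}
\end{equation}
The two logarithms have different origins. One measures how thin the triangle is, and the other counts its orientations around the Fermi surface.

Equation (\ref{master}) can be tested against the four-loop graphs, for which $t_\theta=g$. Suppose that the fermion loops are integrated over an infinite parabola, as is customary in the patch theory, and that only the gauge momenta are cut off, $k_F\theta<\Lambda_y$. The region of integration is then $\theta<\varphi<\theta^2k_F/k$, and its logarithmic area is $\frac12\ln^2(\Lambda_y/k)$. With $N$ flavors each of the two fermion loops carries a factor $N$, so
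\begin{equation}
\delta K=-\frac{N^2}{3}\,v\,g^3\,k\,\ln^2\frac{\Lambda_y}{k}.
\label{check}
\end{equation}
YLZ use $v=1$, $\kappa=N/\bar e^2$, and $\alpha=\bar e^2/4\pi=\pi Ng$, where $\bar e$ is their gauge coupling. Their Eq.~(3) is a softening of the gauge field by
\begin{equation}
\frac{k}{N\bar e^2}\,\frac{4\alpha^4}{3\pi^2}\,\ln^2\frac{\Lambda_y}{k},
\end{equation}
which is precisely Eq.~(\ref{check}). They reached it by computing one graph and arguing that a second is equal to it; the triangle gives the sum directly. On a closed Fermi surface $\varphi$ cannot exceed unity, and the limits in Eq.~(\ref{master}) halve the coefficient.

We return to $N=1$ and keep the full $t_\theta$. Since $d\theta/\theta=dU/2$, the inner integral in Eq.~(\ref{master}) equals $\frac12g^{5/2}\,{\cal S}\big(\sqrt g\ln(k_F\varphi/k)\big)$, where
\begin{equation}
{\cal S}(y)=\int_0^ydy'\,{\rm sech}^6y'=\tanh y-\tfrac23\tanh^3y+\tfrac15\tanh^5y\le\tfrac8{15}.
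\label{S}
\end{equation}
The remaining integral is elementary. With $L=\ln(k_F/k)$ and $v=4\pi^2\kappa g$,
\begin{equation}
\delta=-\frac{4\pi^2}{3}\,g^3\,W(\sqrt g\,L),\qquad
W(y)=\tfrac8{15}\ln\cosh y+\tfrac7{30}\tanh^2y-\tfrac1{20}\tanh^4y .
\label{W}
\end{equation}
This is the sum of the leading terms $g^{n+1}L^{2n-4}$ from all rings with $n\ge3$ gauge lines. It holds as $g\to0$ at fixed $gL^2$. In the expansion $W=y^2/2-y^4/4+\cdots$, the first term is the four-loop result and the second is the five-loop one. The summation is essential even when the coupling runs: for $g\sim1/L$ the $n$th term is of order $L^{n-5}$, so the high orders grow at low energy.

Equation (\ref{W}) shows what happens to the instability. The inverse coupling measured at momentum $k$ is $(1+\delta)/g$. At one loop its derivative with respect to $L$ is $2$. The pairs add
\begin{equation}
-\frac{4\pi^2}{3}\,g^{5/2}\,{\cal S}(\sqrt g\,L).
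\end{equation}
For $gL^2\ll1$ this is proportional to $g^3L$, and extrapolating that form gives the YLZ boundary $g^3L\sim1$. But the term saturates at $L\sim g^{-1/2}$, long before the boundary is reached. Its magnitude never exceeds $(32\pi^2/45)\,g^{5/2}$, however large the Fermi surface.

To reach the lowest energies we must let the coupling run. A triangle of orientation $\varphi$ lives at the scale $l'=\ln(k_F/k\varphi)$, which lies between $L$ and $2L$. Its dressed lines have velocity $v^*(l')$. Each rung acquires a factor $Z^2$ from the residues and $1/Z$ from the density of states, and so has strength $g(l')$. Gauge invariance leaves the phase $2\Phi$ unchanged. Only the range $U\lesssim g^{-1/2}$ contributes, and across it $g$ changes by a fraction of order $\sqrt g$. We may therefore insert $g(l')$ and $v^*(l')=4\pi^2\kappa g(l')$ under the $\varphi$ integral of Eq.~(\ref{master}).

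The momentum at the lower limit of Eq.~(\ref{Z}) has $L=l/2$. Labelling $\delta$ by this $l$, we arrive at the closed system
\begin{equation}
\frac{d}{dl}\frac1g=\frac1{1+\delta(l)},\qquad
\delta(l)=-\frac{4\pi^2}{3}\int_{l/2}^{l}dl'\;g(l')^{7/2}\,{\cal S}\big(\sqrt{g(l')}\,(l-l')\big).
\label{flow}
\end{equation}
Ultraviolet-infrared mixing thus takes the form of a memory. The flow at frequency $\omega$ depends on the coupling at all frequencies up to $(E\omega)^{1/2}$.

Before solving Eq.~(\ref{flow}) we check that the pairs do not reach the fermion propagator by another route. The gauge modes that matter in Eq.~(\ref{Z}) have frequencies below $vk^2/k_F\le v|p|$, so the triangles see them as static. A vertex with $n$ gauge legs follows from Eq.~(\ref{thin}) on replacing $\Phi^2$ by $\Phi^n$. With $h\lesssim1/k$ and $R\sim1/k\varphi$, it is proportional to $\int d\varphi\,\varphi^{1-n}$, so distant parts of the Fermi surface contribute only for $n=2$. In the fermion self-energy the external momentum fixes the patch, and there is no integral over $\varphi$. Scattering through the angle $\theta$ adds $(\omega^2/E)\int d\theta\,T^2(\theta)/\theta$ to the decay rate. This is dominated by $\theta\sim\theta_\omega$ and belongs to the ordinary patch expansion.

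The solution of Eq.~(\ref{flow}) is easily bounded. As long as $\delta>-1$, the fact that $\delta\le0$ implies $g(l)\le(1/g_0+l)^{-1}$. Using Eq.~(\ref{S}),
\begin{equation}
|\delta(l)|\le\frac{64\pi^2}{225}\Big[\Big(\frac1{g_0}+\frac l2\Big)^{-5/2}-\Big(\frac1{g_0}+l\Big)^{-5/2}\Big]<0.6\,g_0^{5/2}.
\label{bound}
\end{equation}
The last step uses the maximum of the bracket, about $0.21\,g_0^{5/2}$ at $g_0l\approx0.56$. By continuity $\delta$ can never reach $-1$ when $g_0$ is small, and Eq.~(\ref{bound}) holds for all $l$. Every weak initial coupling flows to zero. If $g_0$ is not small we have no control over the start of the flow. However, $dl\le d(1/g)$ gives $|\delta(l)|\le(64\pi^2/225)\,g(l/2)^{5/2}$, so a flow that has been weakly coupled over one interval $[l/2,l]$ remains so.

The bracket in Eq.~(\ref{bound}) integrates to $\frac23g_0^{3/2}$. Hence
\begin{equation}
\frac1{g(l)}=\frac1{g_0}+l+\Delta(l),\qquad
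0\le\Delta(l)\le\frac{128\pi^2}{675}\,\frac{g_0^{3/2}}{1-0.6\,g_0^{5/2}} ,
\label{Delta}
\end{equation}
and $\Delta$ approaches its finite limit as $l^{-3/2}$. Now transform Eq.~(\ref{Z}) to real space. The normal momentum integral gives $e^{-|\omega|r/Zv}$, and the frequency integral then multiplies the free equal time propagator $G_0(r)$ by $Z$ at $\omega\sim v/r$. The fermion propagator is
\begin{align}
G^{-1}({\bf k},i\omega)&\simeq i\omega\Big\{1+g_0\Big[\ln\frac{E}{|\omega|}+\Delta\Big]\Big\}-v(k-k_F),\nonumber\\
G(r)&\simeq\frac{G_0(r)}{1+g_0\,[\,\ln k_Fr+\Delta\,]} .
\label{final}
\end{align}
This replaces the KHM power law and contains no patch cutoff. The logarithm is the one found in Refs.~\cite{NW,SH}. What is new is that the entire series of Cooper double logarithms, whose high-order terms each diverge, adds only the bounded shift $\Delta$. Ordinary corrections within a pair of patches change the flow by terms of relative order $g$, up to powers of $\ln g$. They do not involve the size of the Fermi surface and do not alter the leading behavior of Eq.~(\ref{final}).

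The pairs do leave a qualitative mark on a gauge invariant quantity. By the flux constraint, the static density response is $\chi(q)=q^2/[(2\pi\tilde\phi)^2K(q)]$. The inverse dielectric function is then $1/\varepsilon=1-(2\pi e^2/q)\chi=\delta/(1+\delta)$. At large $l$ we may put $g=1/l'$ and ${\cal S}=8/15$ in Eq.~(\ref{flow}), which gives
\begin{equation}
\frac1{\varepsilon(q)}\simeq-\frac{64\pi^2}{225}\,\big(1-2^{-5/2}\big)\Big(\ln\frac{k_F}{q}\Big)^{-5/2},\qquad q\to0 .
\label{eps}
\end{equation}
The RPA instead gives $1/\varepsilon\propto q$. The liquid overscreens a static charge, with a coefficient independent of $e^2$, $\tilde\phi$, and the mass. The three-loop graphs contain no logarithm\cite{MS,YLZ}. Together with the region $\theta\sim\theta_R$ and the higher polygons, they contribute to $\delta$ at order $g^3$, up to powers of $\ln g$. The relative corrections to Eq.~(\ref{eps}) are therefore of order $(\ln k_F/q)^{-1/2}$, and the limit is approached slowly.

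Ultraviolet-infrared mixing in the composite Fermi liquid is the orbital paramagnetism of thin triangular pair orbits. The Cooper ladder that generates this response also limits it, by removing scattering at fixed angle from the low-energy amplitude. The marginal fixed point anticipated by KHM is thus stable against the mixing, with the fermion propagator of Eq.~(\ref{final}) and the anomalous screening of Eq.~(\ref{eps}). The same flow equations, with $\delta$ multiplied by $N^2$, apply to the spinons at a continuous Mott transition\cite{Senthil}. Our argument uses the marginality of the Coulomb case and makes no claim about short-range interactions.

\end{document}
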